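# An elementary proof of the Gordon–Martino block theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Martino described the blocks of the restricted rational Cherednik algebra of $G(\ell,1,n)$ in terms of $J$-hearts of partitions. We give a short proof from the defining relations. The main step tests a block idempotent on a $W$-invariant vector of lowest degree in a baby Verma module. The proof uses no quiver varieties, no Satake isomorphism, and no theorem identifying blocks with central characters. We also reprove the comparison with domino cells in type $B$.

## 1. The theorem and its known proofs

### 1.1 The algebra

Let $W=\mu_\ell\wr\mathfrak S_n$ and $\eta=e^{2\pi\sqrt{-1}/\ell}$. Write $g_i$ for the generator of the $i$th copy of $\mu_\ell$, and $s_{ij}$ for the transpositions. Fix complex numbers $h$ and $a_0=0,a_1,\dots,a_{\ell-1}$, and a polynomial $a$ with $a(\eta^k)=a_k$. For $i\ne j$ put
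$$s_{ij}^{(t)}=s_{ij}g_i^tg_j^{-t},\qquad S_{ij}=S_{ji}=\frac h\ell\sum_{t=0}^{\ell-1}s_{ij}^{(t)} .$$

The rational Cherednik algebra $H$ is generated by $W$, commuting elements $x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. Conjugation by $\mathfrak S_n$ permutes the indices. Conjugation by $g_i$ multiplies $x_i$ by $\eta^{-1}$ and $y_i$ by $\eta$, and fixes the other variables. The remaining relations are
$$[y_i,x_j]=-\frac h\ell\sum_{t=0}^{\ell-1}\eta^ts_{ij}^{(t)}\quad(i\ne j),\qquad
[y_i,x_i]=a(g_i)-a(\eta^{-1}g_i)+\sum_{j\ne i}S_{ij}. \tag{1}$$
This is the presentation of $H_{0,\mathbf h}$ in [Go08, §2], with $y_i=Y_i/\ell$ and $a_k=H_1+\dots+H_k$. The algebra is graded by $\deg x_i=1$, $\deg y_i=-1$ and $\deg W=0$.

The irreducible $W$-modules $V_\lambda$ are indexed by the $\ell$-multipartitions $\lambda=(\lambda^{(0)},\dots,\lambda^{(\ell-1)})$ of $n$. To construct $V_\lambda$, cut $\{1,\dots,n\}$ into consecutive intervals $I_k$ of sizes $|\lambda^{(k)}|$. Take the tensor product of the Specht modules of the $\lambda^{(k)}$, let $g_i$ act by $\eta^k$ for $i\in I_k$, and induce to $W$.

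The *restricted algebra* $\overline H$ is the quotient of $H$ by the ideal generated by the elements of $\mathbb C[x]^W$ and $\mathbb C[y]^W$ without constant term; these elements are central. The *baby Verma module* is the graded $\overline H$-module
$$M(\lambda)=\mathbb C[x]/(\mathbb C[x]^W_+)\otimes V_\lambda ,$$
in which every $y_i$ kills $1\otimes V_\lambda$. It is indecomposable [Go03, Proposition 4.3]. The block of $\lambda$ means the block containing $M(\lambda)$.

Beyond this setup, we use three standard facts.

* **PBW** [EG, Theorem 1.3]. Filtering $H$ by total degree in $x,y$ gives $\operatorname{gr}H=\mathbb C[x,y]\rtimes W$. In particular, left multiplication by $x_n$ is injective.
* **Chevalley's theorem** [Ch]. The $W$-module $\mathbb C[x]/(\mathbb C[x]^W_+)$ is the regular representation. In particular, $M(\lambda)^W\ne0$.
* **Jucys–Murphy eigenvalues** (see [OV]). For each standard tableau, the Specht module of that shape has a nonzero vector on which each $\sum_{j<i}s_{ij}$ acts by $q-p$, where $i$ lies in row $p$ and column $q$.

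### 1.2 The statement

The *residue* of the box $(p,q)$ in row $p$ and column $q$ is $p-q \bmod \ell$. For $J\subseteq\mathbb Z/\ell$, the *$J$-heart* of a partition is obtained by removing removable boxes with residue in $J$ for as long as possible. Partitions of the same size with the same $J$-heart form a *$J$-class*.

A partition $\rho$ with column lengths $\rho'_q$ has the set of *beads*
$$B(\rho)=\{\rho'_q-q:q\ge1\}\subset\mathbb Z .$$
Adding the box $(p,q)$ moves a bead from $p-q-1$ to $p-q$. Conversely, every move of a bead to an empty adjacent position adds or removes a box. For $\mathbf s\in\mathbb Z^\ell$ with sum zero, the core–quotient map $\tau_{\mathbf s}$ is given by
$$B(\tau_{\mathbf s}(\lambda))=\{\ell(b+s_k)+k:\ 0\le k<\ell,\ b\in B(\lambda^{(k)})\}.$$
The partition $\tau_{\mathbf s}(\lambda)$ has $\ell$-core $\tau_{\mathbf s}(\emptyset)$ and size $|\tau_{\mathbf s}(\emptyset)|+\ell n$.

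The stability parameter $\theta$ of [Go08] is
$$\theta_0=-h-a_{\ell-1},\qquad \theta_k=a_k-a_{k-1}\quad(0<k<\ell).$$
It lies in $\Theta_1=\{\theta\in\mathbb Q^\ell:\sum\theta_k=1\}$ exactly when $h=-1$ and the $a_k$ are rational.

Use the partial sums $a_k=\theta_1+\dots+\theta_k$, modulo a common additive constant, as coordinates on $\Theta_1$. The affine symmetric group then consists of the maps $(\mathbf s,w)$ that translate by $\mathbf s$ and then permute the coordinates by $w\in\mathfrak S_\ell$. The closed alcove $\overline A_0=\{\varepsilon\in\Theta_1:\varepsilon_k\geq0\text{ for all }k\}$ is a fundamental domain. Thus $\theta=(\mathbf s,w)\cdot\varepsilon$, with $\varepsilon\in\overline A_0$, means that for some constant $C$,
$$a_{w(k)}=C+\varepsilon_1+\dots+\varepsilon_k+s_k\qquad(0\le k<\ell). \tag{2}$$
The *type* of $\theta$ is $J=\{k:\varepsilon_k=0\}$. Put $w\cdot\lambda=(\lambda^{(w(0))},\dots,\lambda^{(w(\ell-1))})$.

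**Theorem A** (Gordon–Martino [GM, Theorem 2.5]). *Let $\theta\in\Theta_1$ have type $J$ and lie in $(\mathbf s,w)\cdot\overline A_0$. Then $\lambda$ and $\mu$ lie in the same block of $\overline H$ if and only if $\tau_{\mathbf s}(w\cdot\lambda)$ and $\tau_{\mathbf s}(w\cdot\mu)$ lie in the same $J$-class.*

Sources differ in their conventions for transposing partitions and inverting permutations. Ours use the residue $p-q$ of [GM] and reproduce the labelling of alcoves in [GM, §3.5].

Define the *charged content* of a box $(p,q)\in\lambda^{(k)}$ to be $a_k+h(q-p)$. Let $\operatorname{Cont}(\lambda)$ be the multiset of the $n$ charged contents. On the way to Theorem A we prove its extension to all complex parameters.

**Theorem B** (Martino [Ma14]). *For all $h,a_1,\dots,a_{\ell-1}\in\mathbb C$, the multipartitions $\lambda$ and $\mu$ lie in the same block if and only if $\operatorname{Cont}(\lambda)=\operatorname{Cont}(\mu)$.*

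### 1.3 Previous proofs

The proof in [GM] rests on [Go08]. It identifies the spectrum of the centre of $H$ with an affine quiver variety, applies hyper-Kähler rotation, and uses a description of the torus-fixed points of the resulting Nakajima variety.

Martino [Ma14] proved Theorem B algebraically. He showed that symmetric polynomials in the Dunkl–Opdam elements are central and that their characters determine the blocks. His proof of centrality is a calculation of several pages; he also sketches an argument of Griffeth using Jack polynomials. The translation between contents and $J$-hearts is [Ma10, Theorem 3.13].

The shortest route I know in the literature combines this with later work:

1. Centrality follows from the intertwining relations of Griffeth [Gr] and Webster [We].
2. The Satake isomorphism $Z(H)\cong eHe$ of [EG], where $e=|W|^{-1}\sum_{w\in W}w$, gives $\operatorname{gr}Z(H)=\mathbb C[x,y]^W$.
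3. Using power-sum generators of this ring, one shows that the symmetric polynomials generate the quotient of $Z(H)$ by its homogeneous elements of nonzero degree. See Krylov–Shlykov [KS, §6].
4. Müller's theorem identifies blocks with central characters [Go03, §5].
5. The combinatorics of [Ma10, §3] converts contents into $J$-hearts.

### 1.4 What is new

The theorems are known; the contribution is a simpler proof.

The main simplification is in §3, where one short argument replaces steps 2–4. If the contents agree, every degree-zero element of $eHe$ acts by the same scalar on the lowest invariant vectors of both baby Verma modules. No block idempotent can then separate the two modules. This needs neither the structure of $Z(H)$, nor Müller's theorem, nor even the commutativity of $eHe$. I have not seen this argument used for the block theorem.

In §4, step 5 is reduced to counting beads on the level sets of one monotone function. Step 1 is proved in §2 directly from (1), including the commutativity of the Dunkl–Opdam elements.

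Several ingredients are borrowed. The elements $u_i$ come from [DO], with the correction term used in [Ma14]. The element $\Phi$ is the Knop–Sahi intertwiner, as used in [Gr, We]. Generation by power sums is Weyl's theorem, and ordering generators by the sign of their degree is the usual device of lowest-weight theory.

## 2. Central elements

Define
$$u_i=x_iy_i+a(g_i)+\sum_{j<i}S_{ij},\qquad z_m=u_1^m+\dots+u_n^m\quad(m\geq1).$$
By (1), we also have $u_n=y_nx_n+a(\eta^{-1}g_n)$. Every $u_i$ commutes with every $g_j$.

**Lemma 1.** *Each $z_m$ is central in $H$, and acts on $M(\lambda)$ by $\sum_{c\in\operatorname{Cont}(\lambda)}c^m$.*

*Proof.* We have $s_{ij}^{(t)}x_j=\eta^tx_is_{ij}^{(t)}$ and $\eta^ts_{ij}^{(t)}y_j=y_is_{ij}^{(t)}$. So (1) gives, for $i\ne j$,
$$x_i[y_i,x_j]=-S_{ij}x_j,\qquad [y_i,x_j]y_j=-y_iS_{ij}.$$
For $i<n$, the element $u_i-x_iy_i$ commutes with $x_n$ and $y_n$. Hence
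$$x_nu_i=(u_i+S_{in})x_n,\qquad u_iy_n=y_n(u_i+S_{in})\qquad(i<n). \tag{3}$$
Therefore $y_nx_n$ commutes with $u_i$ for $i<n$, and so does $u_n$.

Let $\gamma\in\mathfrak S_n$ be the cycle $i\mapsto i+1$, and put $\Phi=\gamma x_n$. The first identity in (3), together with $x_nu_n=(x_ny_n+a(g_n))x_n$, says that
$$\Phi u_i=u_{i+1}\Phi\qquad(\text{indices modulo }n). \tag{4}$$
For $i<j$ it follows that $\Phi^{n-j}[u_i,u_j]=[u_{i+n-j},u_n]\Phi^{n-j}=0$. Left multiplication by $\Phi$ is injective, so the $u_i$ commute.

The transposition $s=s_{i,i+1}$ commutes with $u_j$ for $j\ne i,i+1$. The element $\pi=sS_{i,i+1}=S_{i,i+1}s$ is a polynomial in $g_i,g_{i+1}$, so it commutes with all the $u_j$. By the definition of the $u_j$,
$$su_i=u_{i+1}s-\pi,\qquad su_{i+1}=u_is+\pi .$$
Thus $s$ commutes with $u_i+u_{i+1}$ and $u_iu_{i+1}$, and hence with $z_m$. So $z_m$ commutes with $W$.

By (4), $z_m$ commutes with $\Phi$, hence with $x_n$. It commutes with $u_n$, hence with $x_ny_n$. Therefore $x_n[z_m,y_n]=0$, and $z_m$ commutes with $y_n$. Since $W$, $x_n$ and $y_n$ generate $H$, the element $z_m$ is central.

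Finally, consider the tensor product of Specht modules inside $1\otimes V_\lambda$. It is killed by the $y_i$. On it, $S_{ij}$ acts as $hs_{ij}$ if $i,j$ lie in the same interval $I_k$, and as zero otherwise. So for $i\in I_k$, the element $u_i$ acts as $a_k+h\sum_{j\in I_k,\,j<i}s_{ij}$. A tensor product of Jucys–Murphy eigenvectors is thus a joint eigenvector of the $u_i$, with eigenvalues $\operatorname{Cont}(\lambda)$. This vector generates $M(\lambda)$, which gives the scalar. ∎

## 3. Proof of Theorem B

For $\alpha,\beta\ge0$ with $\alpha\equiv\beta\pmod\ell$ and $(\alpha,\beta)\neq(0,0)$, define an element of $eHe$ of degree $\alpha-\beta$ by
$$E_{\alpha\beta}=e\Big(\sum_ix_i^\alpha y_i^\beta\Big)e\quad(\alpha\ne\beta),\qquad E_{\alpha\alpha}=z_\alpha e .$$

**Lemma 2.** *The algebra $eHe$ is spanned by the products of the $E_{\alpha\beta}$ in which all factors of negative degree come last. (The empty product is $e$.)*

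*Proof.* For nonconstant monomials $f_1,\dots,f_k$ of the form $x^\alpha y^\beta$ with $\alpha\equiv\beta\pmod \ell$, put
$$P(f_1,\dots,f_k)=\sum_{i_1,\dots,i_k\text{ distinct}}f_1(x_{i_1},y_{i_1})\cdots f_k(x_{i_k},y_{i_k}).$$
Together with $1$, these polynomials span $\mathbb C[x,y]^W$. The product $P(f_1)\cdots P(f_k)$ equals $P(f_1,\dots,f_k)$ plus such sums with fewer arguments. By induction on $k$, the power sums $P(x^\alpha y^\beta)$ generate $\mathbb C[x,y]^W$.

By PBW, $\operatorname{gr}(eHe)=\mathbb C[x,y]^We$, and $E_{\alpha\beta}$ has leading term $P(x^\alpha y^\beta)e$. The ring $\operatorname{gr}(eHe)$ is commutative, so it is spanned by the leading terms of products taken in the stated order. The lemma follows by induction on the filtration degree. ∎

*Proof of Theorem B.* A central element has a single eigenvalue on the modules of a block. So if $\lambda$ and $\mu$ lie in the same block, Lemma 1 shows that $\operatorname{Cont}(\lambda)$ and $\operatorname{Cont}(\mu)$ have the same power sums. Both multisets have $n$ elements, so they are equal.

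Conversely, suppose that $\operatorname{Cont}(\lambda)=\operatorname{Cont}(\mu)$. Choose nonzero homogeneous vectors
$$v\in M(\lambda)^W,\qquad v'\in M(\mu)^W,$$
each of the least possible degree in its own module. The algebra $eHe$ preserves invariant vectors, so its elements of negative degree kill $v$ and $v'$.

Consider a product as in Lemma 2 that has degree zero. If it has a factor of negative degree, then it ends in one, so it kills $v$ and $v'$. Otherwise all its factors have degree zero and are of the form $z_\alpha e$. By Lemma 1, it then acts on $v$ and $v'$ by the same scalar. Hence
$$\text{every degree-zero element of }eHe\text{ acts on }v\text{ and }v'\text{ by the same scalar.} \tag{5}$$

Suppose that $\lambda$ and $\mu$ lie in different blocks. Let $b\in H$ be any preimage of the block idempotent of $\lambda$. Then $ebe\,v=v$ and $ebe\,v'=0$. Since $v$ and $v'$ are homogeneous, the degree-zero component of $ebe$ also fixes $v$ and kills $v'$. This contradicts (5). ∎

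In particular, the central elements $z_m$ separate the blocks. So the partition into blocks is also the partition by characters of $Z(H)$, which is the other description of the Calogero–Moser partition in [GM].

## 4. Proof of Theorem A

Now $h=-1$, so a box $(p,q)\in\lambda^{(k)}$ has charged content $a_k+p-q$. With $\varepsilon$ and $C$ as in (2), define the *level* $\varphi:\mathbb Z\to\mathbb Q$ by
$$\varphi(0)=C,\qquad\varphi(m)-\varphi(m-1)=\varepsilon_{m\bmod\ell}.$$
This function is weakly increasing and satisfies $\varphi(m+\ell)=\varphi(m)+1$. Its level sets are therefore finite intervals. For a partition $\rho$, let $N_\rho(c)$ be the number of beads of $\rho$ at level $c$.

*The function $N_\rho$ records exactly the $J$-heart of $\rho$.* Indeed, $\varphi(m)=\varphi(m-1)$ if and only if $m\bmod\ell\in J$. So removing a box with residue in $J$ is the same as moving a bead one step down, to an empty position in its own level set. The $J$-heart is therefore obtained by packing the beads of each level set at its lower end. Two partitions have the same $J$-heart if and only if they have the same function $N$.

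*For $\rho=\tau_{\mathbf s}(w\cdot\lambda)$, the function $N_\rho$ records exactly $\operatorname{Cont}(\lambda)$.* By (2),
$$\varphi\big(\ell(b+s_k)+k\big)=b+a_{w(k)} .$$
So adding a box of charged content $c$ to a multipartition moves one bead of the associated partition from level $c-1$ to level $c$. Let $n_\lambda(c)$ be the multiplicity of $c$ in $\operatorname{Cont}(\lambda)$. Building $\lambda$ one box at a time gives
$$N_\rho(c)-N_{\tau_{\mathbf s}(\emptyset)}(c)=n_\lambda(c)-n_\lambda(c+1).$$
Thus $n_\lambda$ determines $N_\rho$. Conversely, $n_\lambda$ has finite support, so summing this identity over $c,c+1,c+2,\dots$ recovers $n_\lambda(c)$ from $N_\rho$.

Hence $\tau_{\mathbf s}(w\cdot\lambda)$ and $\tau_{\mathbf s}(w\cdot\mu)$, which have the same size, lie in the same $J$-class if and only if $\operatorname{Cont}(\lambda)=\operatorname{Cont}(\mu)$. Theorem A now follows from Theorem B. ∎

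**Example.** Take $\ell=n=2$ and $\theta=(0,1)$, with $\mathbf s=0$, $w=1$ and $J=\{0\}$. The bipartitions $((1,1),\emptyset)$, $((1),(1))$ and $(\emptyset,(2))$ all have charged contents $\{0,1\}$. Their images $(2,1,1)$, $(2,2)$ and $(3,1)$ all have heart $(2,1)$.

## 5. The application to type $B$

The proof of the main theorem is complete. For completeness we also derive its application, [GM, Theorem 3.3]. We use the rim ribbon of [GM, Lemma 3.4], but replace the case-by-case computation of the move by a uniqueness observation.

Let $\ell=2$, with positive rational parameters $c_s,c_t$, and put $d=c_t/c_s$. After rescaling, $\theta=(1-d,d)$. If $d\notin\mathbb Z$, then $J=\emptyset$ and all blocks are singletons, as conjectured for two-sided cells in [BGIL].

Suppose that $d=r+1$ is an integer. In (2) we may take

* $\varepsilon=(0,1)$, $w=1$ and $\mathbf s=(-\frac r2,\frac r2)$ if $r$ is even;
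* $\varepsilon=(1,0)$, $w\neq1$ and $\mathbf s=(\frac{r+1}2,-\frac{r+1}2)$ if $r$ is odd.

In both cases $J=\{r\bmod2\}$. The map $\lambda\mapsto\tau_{\mathbf s}(w\cdot\lambda)$ is a bijection onto the set $\mathcal P_r(n)$ of partitions with $2$-core $(r,r-1,\dots,1)$ and $2n$ further boxes.

We recall Garfinkle's definitions [Ga], following [Pi, §2.3]. A box is *variable* if its residue lies in $J$, and *fixed* otherwise. A domino tableau $T$ labels the core by $0$ and tiles the rest of its shape by dominoes labelled $1,\dots,n$, with labels weakly increasing along rows and columns. Put $T(p,q)=0$ if $p\le0$ or $q\le0$, and $T(p,q)=\infty$ at all other positions outside the shape.

Let $D$ be the domino with label $k$ and fixed box $(p,q)$. The moved domino $D'$ has the same fixed box, and is defined as follows.

* If $D$ extends down or left from $(p,q)$, then $D'$ extends up when $k<T(p-1,q+1)$, and right otherwise.
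* If $D$ extends up or right, then $D'$ extends left when $k<T(p+1,q-1)$, and down otherwise.

*Cycles* are the classes of the equivalence relation on dominoes generated by $D_1'\cap D_2\ne\emptyset$. *Moving through* a cycle replaces each of its dominoes $D$ by $D'$. A cycle is *non-core open* if this preserves the core but replaces one box of the shape by another. These changes of shape generate an equivalence relation on $\mathcal P_r(n)$. Its classes are the *$r$-cells*, which give the description of two-sided cells conjectured in [BGIL].

**Theorem C** ([GM, Theorem 3.3]). *The $r$-cells are the $J$-classes in $\mathcal P_r(n)$. Hence they correspond to the blocks of $\overline H$.*

*Proof.* Moving through a cycle changes only variable boxes, so each $r$-cell lies in a $J$-class.

For the converse, note that all neighbours of a variable box are fixed. So the partitions with a given heart are obtained by adding to it an arbitrary subset of its addable variable boxes. Order these boxes from southwest to northeast. Subsets of equal size are connected by exchanges of consecutive boxes. It therefore suffices to connect $\nu\cup\{b\}$ and $\nu\cup\{b'\}$, where $\nu$ has the given heart and $b,b'\notin\nu$ are consecutive in this order.

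The rim of $\nu^+=\nu\cup\{b,b'\}$ from $b$ to $b'$ is a ribbon
$$R:\quad b=v_0,\ f_1,\ v_1,\ \dots,\ f_m,\ v_m=b',$$
with the $v_i$ variable and the $f_i$ fixed. Each step goes up or right, the first goes up, and $\nu^-=\nu^+\setminus R$ is a partition. The ribbon goes straight through $v_1,\dots,v_{m-1}$, since a turn would give an addable or removable variable box strictly between $b$ and $b'$.

The dominoes $D_i=\{v_{i-1},f_i\}$ tile $R\setminus\{b'\}$, and the dominoes $D_i^*=\{f_i,v_i\}$ tile $R\setminus\{b\}$. Label the $f_i$ by $n-m+1,\dots,n$, so that the label increases from $f_i$ to $f_{i+1}$ when the ribbon goes right and decreases when it goes up. Because the ribbon is straight at each intermediate $v_i$, this labelling is weakly increasing along rows and columns for both tilings. In particular, $\nu^-$, $\nu\cup\{b\}$ and $\nu\cup\{b'\}$ have the same $2$-core. Fill $\nu^-$ with any domino tableau. We obtain tableaux $T$ and $T^*$, of shapes $\nu\cup\{b\}$ and $\nu\cup\{b'\}$, which agree on all fixed boxes.

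In any domino tableau, the domino with label $k$ and fixed box $(p,q)$ can extend up only if $k<T(p-1,q+1)$, and right only if $k>T(p-1,q+1)$. Likewise $T(p+1,q-1)$ decides between left and down. So the labels of the fixed boxes allow at most two positions for each domino, namely $D$ and $D'$. Since $D_i^*\ne D_i$, it follows that $D_i^*=D_i'$.

Thus $D_1,\dots,D_m$ lie in one cycle, and their moved positions meet no other domino of $T$. No other domino moves onto a box $v_i$ with $i<m$ either. Such a domino lies in $\nu^-$, so its fixed box would be one of the two boxes above and to the left of $v_i$. By the rule, it would have to carry the larger of their two labels. But the other of these boxes lies in $R$, where the labels exceed those of $\nu^-$.

Hence $\{D_1,\dots,D_m\}$ is a non-core open cycle, and moving through it takes $T$ to $T^*$. ∎
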